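\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}

\begin{document}
\title[Endpoint affine Stein--Tomas estimates]{Endpoint Affine Stein--Tomas Estimates for Convex Hypersurfaces with Partial Rotational Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the endpoint Stein--Tomas inequality for affine surface area on every convex body in $\R^d$, $d\ge4$, which is invariant under $O(d-2)$ or under a product of three orthogonal groups. The constant depends only on $d$, and no smoothness, finite type or multiplicity hypothesis is needed. For these bodies, this answers a question arising from the work of Carbery--Ziesler \cite{CZ}. Moreover, we show that $L^p\to L^2$ restriction for an arbitrary $O(m)$-invariant measure is equivalent to a localized estimate for its lower-dimensional profile, for all $1<p<2$. As a consequence, we extend Li's theorem on smooth surfaces in $\R^3$ to smooth hypersurfaces with the above symmetries in every dimension.
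\end{abstract}
\maketitle

\section{Introduction}

Affine surface area is expected to compensate exactly for the degeneracy of curvature in Fourier restriction. In this paper, we confirm this at the Stein--Tomas endpoint for a class of convex hypersurfaces in every dimension $d\ge4$. The class is described by an arbitrary convex function of two variables, and the Fourier decay behind the classical proof does not hold uniformly on it.

We first state the general problem. Let $S\subset\R^d$ be a hypersurface with surface measure $dS$ and Gaussian curvature $K$. Put
\[
d\sigma_S=|K|^{\frac1{d+1}}\,dS,\qquad p_d=\frac{2(d+1)}{d+3}.
\]
When $S$ bounds a convex body, $K$ is defined almost everywhere by Aleksandrov's theorem. We call
\begin{equation}\label{AST}
\|\widehat f\|_{L^2(\sigma_S)}\le C\|f\|_{L^{p_d}(\R^d)}
\end{equation}
the \textit{affine Stein--Tomas inequality}. Its best constant is unchanged by invertible affine maps. Carbery--Ziesler \cite{CZ} observed that \eqref{AST} implies the affine isoperimetric inequality up to a constant. The latter holds for all convex bodies. This raises the question whether convexity alone gives \eqref{AST} with $C=C_d$; see also \cite{AS,CKZ1}.

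Let $G_m=O(m)$ for $m\ge2$, and let $G_1$ be the trivial group. We call a subset of $\R^d$ \textbf{triradial} if it is invariant under $G_{m_1}\times G_{m_2}\times G_{m_3}$ for some splitting
\[
\R^d=\R^{m_1}\times\R^{m_2}\times\R^{m_3},\qquad m_1,m_2,m_3\ge1.
\]
The model example is
\begin{equation}\label{model}
\{(\xi,\zeta)\in\R^{d-2}\times\overline U:\ |\xi|\le\psi(\zeta)\},
\end{equation}
where $\psi$ is any positive concave function on a convex domain $U\subset\R^2$. Bodies of revolution are the special case in which there is only one profile variable. No symmetry is ever imposed on $f$.

\subsection{Main results}
We begin with the convex case.

\begin{theorem}[Convex hypersurfaces]\label{thm1}
Let $d\ge4$ and let $S$ be the boundary of a triradial convex body in $\R^d$. Then \eqref{AST} holds with a constant depending only on $d$.
\end{theorem}

Interpolation gives the uniform $L^p\to L^q(\sigma_S)$ estimates for $1\le p\le p_d$ and $q=\frac{d-1}{d+1}p'$. For graphs, the theorem is a Strichartz estimate whose constant does not depend on the dispersion relation.

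\begin{corollary}[Strichartz estimates]\label{cor}
Let $n=m_1+m_2\ge3$, and let $\phi$ be a convex function on an open convex set $\Omega\subset\R^n$, both invariant under $G_{m_1}\times G_{m_2}$. Then
\[
\Big\|\int_\Omega e^{i(x\cdot\xi+t\phi(\xi))}(\det\phi''(\xi))^{\frac1{2(n+2)}}g(\xi)\,d\xi\Big\|_{L^{\frac{2(n+2)}n}(\R^{n+1})}\le C_n\|g\|_{L^2(\Omega)}.
\]
\end{corollary}

Next we drop convexity. The principal curvatures may now vanish and change sign in any way, and an arbitrarily small loss becomes necessary.

\begin{theorem}[Smooth hypersurfaces]\label{thm2}
Let $d\ge4$ and let $S\subset\R^d$ be a smooth, compact, embedded, triradial hypersurface without boundary. Then for every $\eps>0$,
\begin{equation}\label{damped}
\int_S|\widehat f|^2\,|K|^{\frac1{d+1}+\eps}\,dS\le C_{S,\eps}\|f\|_{p_d}^2.
\end{equation}
Also $\|\widehat f\|_{L^2(\sigma_S)}\le C_{S,p}\|f\|_p$ for $1\le p<p_d$. In general one cannot take $\eps=0$ or $p=p_d$.
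\end{theorem}

Both theorems rest on a reduction which holds for arbitrary measures. Let $m\ge2$, $k\ge0$, $1<p<2$, and set
\begin{equation}\label{ab}
\beta=\frac1p-\frac12,\qquad \alpha=\frac{(m-1)\beta}2.
\end{equation}
Given a $\sigma$-finite Borel measure $\nu$ on $(0,\infty)\times\R^k$, let $\nu_j$ be its restriction to $[2^j,2^{j+1})\times\R^k$. Let $\mathcal R_p(\nu)$ be the least $A\in[0,\infty]$ such that
\begin{equation}\label{Rdef}
\iint_{S^{m-1}}|\widehat f(r\omega,\zeta)|^2\,r^{(m-1)(1-\beta)}\,d\omega\,d\nu(r,\zeta)\le A^2\|f\|_{L^p(\R^{m+k})}^2
\end{equation}
for all $f$. Let $\mathcal L_p(\nu)$ be the least $A$ such that
\begin{equation}\label{Ldef}
\|\widehat h\|_{L^2(\nu_j)}\le A\,\ell^{\alpha}\|h\|_{L^p(\R^{1+k})}
\end{equation}
for all $j\in\Z$, all $\ell\ge2^{-j}$, and all $h$ supported in the slab $[-\ell,\ell]\times\R^k$.

\begin{theorem}[Dimension reduction]\label{thm3}
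We have $\mathcal R_p(\nu)\approx\mathcal L_p(\nu)$, with constants depending only on $m,k,p$.
\end{theorem}

For example, if $k=0$ and $\nu=\delta_1$, then \eqref{Ldef} holds exactly when $1/p'\le\alpha$, that is, when $p\le p_m$. This is the Stein--Tomas theorem for the sphere \cite{Stein,Tomas}, including its endpoint.

\subsection{Background and relation to earlier work}
In the plane, Sj\"olin \cite{Sj} proved uniform affine restriction estimates for all convex $C^2$ curves, and showed that they fail for smooth oscillating curves.

In $\R^3$, the inequality \eqref{AST} was proved for convex surfaces of revolution, under growth conditions on the profile, by Abi-Khuzam--Shayya \cite{AS}, Carbery--Kenig--Ziesler \cite{CKZ1} and Shayya \cite{Sh}. Graphs of homogeneous polynomials were treated in \cite{CKZ2}. Li \cite{Li} proved \eqref{damped} for all smooth compact surfaces in $\R^3$ by decoupling.

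Less is known for $d\ge4$. Oberlin \cite{Ob} obtained a uniform weak type estimate at $p=4/3$, which is smaller than $p_d$, assuming that two auxiliary maps have bounded multiplicity. Stovall \cite{St} proved uniform estimates, in a range larger than the Stein--Tomas range, for radial polynomial graphs with nonnegative coefficients and bounded degree. Lee--Oh \cite{LO} treated convex analytic hypersurfaces in low dimensions through damped oscillatory integrals.

Theorem \ref{thm1} allows two profile variables and assumes only convexity of the profile. In particular, it covers infinitely flat points and Gaussian curvatures which are not doubling. We do not settle the question for convex bodies without symmetry. In $\R^3$ we prove only the level set estimate of Proposition \ref{prop:L4}, which is what the higher-dimensional theorem requires.

Characterizations of radial multipliers by one-dimensional conditions, in restricted ranges of $p$, go back to Garrig\'os--Seeger \cite{GS} and Heo--Nazarov--Seeger \cite{HNS}. The condition \eqref{Ldef} comes from testing on tubes instead of radial functions, and it applies to every $1<p<2$.

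\subsection{Failure of the dispersive estimate}
The usual route to Corollary \ref{cor} would be the bound
\[
\Big|\int_\Omega e^{i(x\cdot\xi+t\phi(\xi))}(\det\phi'')^{1/2}\,d\xi\Big|\ls|t|^{-n/2}.
\]
Such bounds are known to fail for flat convex hypersurfaces \cite{CZ}. As a uniform statement, this one fails by a power. Take $\phi(\xi)=(|\xi|-1)_+^2/(2\delta)$ on $|\xi|<1+\delta$. At $x=0$ and $t=\delta^{-1}$ the integral has size $\delta^{1/2}=t^{-1/2}$. A general convex profile may contain any number of such rounded corners, at unrelated scales. We therefore use no pointwise information about the Fourier transform of the profile.

\subsection{Ideas of the proof}
The first ingredient is an $L^4$ estimate for an arbitrary convex surface in $\R^3$. The fourth power of the norm is an integral over inscribed parallelograms, to which we apply a weighted Cauchy--Schwarz inequality, as in \cite{Fo,KM}. Once two vertices are fixed, the other two move along a curve. Convexity makes an associated Lagrange multiplier map injective, and this takes the place of the multiplicity hypotheses in Oberlin's Jacobian argument \cite{Ob}. The weights are built from the Hessians at the fixed vertices. A combinatorial lemma shows that some pairing of the four vertices always gives weights with product bounded below.

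The second ingredient is Theorem \ref{thm3}. We use a Whitney decomposition of the $TT^*$ form in the rotated variables; compare Keel--Tao \cite{KT}. Two cubes at distance $T$ interact along tubes of width $\sqrt T$, and on each tube we apply \eqref{Ldef}. We sum over tubes by interpolating between orthogonality and the fact that two distant points lie in essentially one tube, an observation which goes back to Fefferman \cite{Fe}. The factor $\ell^\alpha$ gives a gain for concentrated functions, and this lets us sum over $T$ without a logarithm.

Finally, \eqref{Ldef} follows by interpolating the estimate for the profile with a trivial $L^2$ bound. The resulting weight is exactly the affine surface area of the rotated hypersurface. Real interpolation also sums the level sets of the curvature.

\subsection{Paper structure}
In Section \ref{sec2}, we prove the $L^4$ estimate. In Section \ref{sec3}, we estimate the interaction of two separated cubes. In Section \ref{sec4}, we sum over scales and obtain the upper bound in Theorem \ref{thm3}. In Section \ref{sec5}, we deduce the affine estimates. In Section \ref{sec6}, we prove the lower bound in Theorem \ref{thm3} and the last assertion of Theorem \ref{thm2}.

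\subsection{Notation}
We use $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and restriction estimates are stated for functions in $L^1\cap L^p$. Unless otherwise indicated, the constants in $\ls$ and $\approx$ depend only on the dimensions and on $p$. For a convex or concave function, $\phi''$ denotes the Aleksandrov Hessian. We write $P_\omega$ for the orthogonal projection onto the hyperplane $\omega^\perp$, and $J$ for rotation of $\R^2$ by a right angle.

\section{A level set estimate for convex surfaces}\label{sec2}

In this section, we prove the three-dimensional estimate which starts the induction.

\begin{proposition}\label{prop:L4}
Let $\phi$ be convex or concave on an open convex set $U\subset\R^2$. Then for all $\lambda>0$,
\begin{equation}\label{L4}
\int_{\{\det\phi''>\lambda\}}|\widehat h(\phi(\zeta),\zeta)|^2\,d\zeta\le C\lambda^{-1/4}\|h\|_{L^{4/3}(\R^3)}^2,
\end{equation}
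where $C$ is an absolute constant.
\end{proposition}

\subsection{An injective change of variables}

\begin{lemma}\label{lem:inj}
Let $\phi$ be smooth, with positive definite Hessian, on an open convex set $U\subset\R^2$. Fix $c\in\R^2$ and $\varsigma\in\{\pm1\}$. Put $\zeta^*=c-\varsigma\zeta$, $U^*=\{\zeta\in U:\zeta^*\in U\}$, and
\[
\Psi(\zeta)=\phi(\zeta)+\varsigma\phi(\zeta^*),\qquad w(\zeta)=\nabla\Psi(\zeta)=\nabla\phi(\zeta)-\nabla\phi(\zeta^*).
\]
Then for nonnegative Borel functions $\varrho$ on $\R$ and $\Theta$ on $\R^2$,
\[
\int_{U^*}\int_0^{1/2}\varrho(\Psi)\,\Theta(\nabla\phi+\varsigma tw)\,\langle\phi''Jw,Jw\rangle\,dt\,d\zeta\le2\|\varrho\|_1\|\Theta\|_1.
\]
\end{lemma}

\begin{proof}
For $0<t<1/2$, the function
\[
\phi_t(\zeta)=\phi(\zeta)+\varsigma t\Psi(\zeta)=(1+\varsigma t)\phi(\zeta)+t\phi(\zeta^*)
\]
satisfies $\phi_t''\ge\frac12\phi''$ on the convex set $U^*$. Consider the map
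\[
(\zeta,t)\longmapsto(\Psi(\zeta),\nabla\phi_t(\zeta))
\]
on the open set where $w\ne0$. Suppose it takes the value $(a,\eta)$ at $(\zeta,t)$. Then $\zeta$ is the unique minimizer of $y\mapsto\phi_t(y)-\eta\cdot y$ on $U^*$. Hence it is the unique minimizer of $y\mapsto\phi(y)-\eta\cdot y$ on the level set $\{\Psi=a\}$. Thus $(a,\eta)$ determines $\zeta$. Since $w(\zeta)\neq0$, it also determines $t$.

The map is therefore injective. The absolute value of its Jacobian is
\[
\left|\det\begin{pmatrix}w^T&0\\ \phi_t''&\varsigma w\end{pmatrix}\right|=\langle\phi_t''Jw,Jw\rangle\ge\tfrac12\langle\phi''Jw,Jw\rangle,
\]
and the lemma follows by changing variables.
\end{proof}

\subsection{Pairing four points}
Let $\eta_1,\dots,\eta_4$ be distinct points of $\R^2$, and let $|\cdot|_1,\dots,|\cdot|_4$ be arbitrary norms. Put $\rho_{ij}=|\eta_i-\eta_j|_i$, which need not be symmetric in $i,j$. For an ordering $(i,i',j,j')$ of $\{1,2,3,4\}$, define
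\begin{align}
\Theta_{jj'}(\eta)&=\frac{\one_{\{|\eta-\eta_j|_j\le2\rho_{jj'}\}}}{\rho_{jj'}\,|\eta-\eta_j|_j},\label{Theta}\\
W(i,i';j,j')&=\rho_{ii'}^2\int_0^{1/2}\Theta_{jj'}\big(\eta_i+(-1)^{i+i'}t(\eta_i-\eta_{i'})\big)\,dt.\label{W}
\end{align}

\begin{lemma}\label{lem:four}
For some ordering, $W(i,i';j,j')\,W(j,j';i,i')\ge1/16$.
\end{lemma}

\begin{proof}
For either sign, the triangle inequality gives
\begin{equation}\label{tri}
|\eta_i\pm t(\eta_i-\eta_{i'})-\eta_j|_j\le\rho_{ji}+t(\rho_{ji}+\rho_{ji'}).
\end{equation}
Let $D_i=\max_l\rho_{il}$, and choose an index $F(i)\ne i$ at which this maximum is attained.

Suppose first that two of the pairs $\{i,F(i)\}$ and $\{j,F(j)\}$ are disjoint. Take $i'=F(i)$ and $j'=F(j)$. For $t\le1/2$, the right side of \eqref{tri} is at most $2D_j=2\rho_{jj'}$. Hence $W(i,i';j,j')\ge D_i^2/(4D_j^2)$. The same holds with the two pairs exchanged, and the claim follows.

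Otherwise the pairs $\{i,F(i)\}$ intersect pairwise. Pairwise intersecting edges of a graph form a triangle or have a common vertex. Our pairs cover four indices, so they have a common index $j'$. Thus $F(l)=j'$ for all $l\ne j'$. For these $l$, put
\[
E_l=\max_{l'\ne j'}\rho_{ll'}\le D_l.
\]
Choose $i\ne j'$ maximizing $E_i/D_i$, choose $i'\ne j'$ with $\rho_{ii'}=E_i$, and let $j$ be the remaining index.

For $t\le1/2$, the right side of \eqref{tri} is at most $2E_j\le2D_j=2\rho_{jj'}$. Therefore
\[
W(i,i';j,j')\ge\frac{E_i^2}{4D_jE_j}.
\]
With the two pairs exchanged, the right side of \eqref{tri} is at most $E_i+2tD_i$. This is at most $2E_i=2\rho_{ii'}$ for $t\le E_i/(2D_i)$. Therefore
\[
W(j,j';i,i')\ge D_j^2\cdot\frac{E_i}{2D_i}\cdot\frac1{2E_i^2}=\frac{D_j^2}{4D_iE_i}.
\]
The product is at least $\frac1{16}(E_i/D_i)(D_j/E_j)\ge\frac1{16}$, by the choice of $i$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:L4}}
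By a reflection we may assume that $\phi$ is convex. On a relatively compact convex subdomain, mollify $\phi$ at scale $\eps$ and add $\eps|\zeta|^2$. These functions converge to $\phi$, and their Hessians converge to $\phi''$ almost everywhere \cite[Chapter 6]{EG}. By Fatou's lemma, we may therefore assume that $\phi$ is smooth with positive definite Hessian. Replacing $\phi$ by $\lambda^{-1/2}\phi$, we may take $\lambda=1$.

By duality it suffices to prove $\|Eg\|_4\ls\|g\|_2$, where
\[
Eg(s,z)=\int_Ue^{i(s\phi(\zeta)+z\cdot\zeta)}g(\zeta)\,d\zeta,
\]
and $g$ is bounded, compactly supported in $U$, and zero where $\det\phi''\le1$. Write $g_i=g(\zeta_i)$ and $\Phi=\sum_{i=1}^4(-1)^{i+1}\phi(\zeta_i)$. Let $d\Pi$ be Lebesgue measure on the space $\{\zeta_1-\zeta_2+\zeta_3-\zeta_4=0\}$, parametrized by any three of the points. Plancherel's theorem in $z$ gives
\begin{equation}\label{quad}
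\iint|Eg|^4e^{-\eps^2s^2/2}\,ds\,dz=(2\pi)^3\int g_1\overline{g_2}g_3\overline{g_4}\,\varrho_\eps(\Phi)\,d\Pi,
\end{equation}
where $\varrho_\eps$ is a Gaussian of integral one.

We apply Lemma \ref{lem:four} with
\[
\eta_i=\nabla\phi(\zeta_i),\qquad |w|_i^2=\frac{\langle\phi''(\zeta_i)Jw,Jw\rangle}{(\det\phi''(\zeta_i))^{1/2}}.
\]
The points $\eta_i$ are distinct for almost every quadruple, since $\nabla\phi$ is injective. The unit ball of each norm has area $\pi$, so $\|\Theta_{jj'}\|_1=4\pi$. By the lemma and the arithmetic--geometric mean inequality,
\begin{equation}\label{AMGM}
|g_1g_2g_3g_4|\le2\sum_{(i,i',j,j')}W(i,i';j,j')\,|g_jg_{j'}|^2\,\one_{\{g_ig_{i'}\ne0\}}.
\end{equation}

Fix one term, and fix $\zeta_j,\zeta_{j'}$. These two points determine the function $\Theta_{jj'}$. With $\varsigma=(-1)^{i+i'}$, we have $\zeta_{i'}=c-\varsigma\zeta_i$ for a constant $c$. In the notation of Lemma \ref{lem:inj}, $\Phi$ equals $\pm\Psi(\zeta_i)$ plus a constant, and $\eta_i-\eta_{i'}=w(\zeta_i)$. Where $g_i\ne0$ we also have $\rho_{ii'}^2\le\langle\phi''(\zeta_i)Jw,Jw\rangle$. Hence
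\[
\int W(i,i';j,j')\,\one_{\{g_ig_{i'}\ne0\}}\,\varrho_\eps(\Phi)\,d\zeta_i\le8\pi.
\]
Integrating in $\zeta_j,\zeta_{j'}$ and using \eqref{AMGM}, we find that \eqref{quad} is at most $C\|g\|_2^4$. Letting $\eps\to0$ finishes the proof. \qed

\section{Bilinear estimate on separated cubes}\label{sec3}

In this section, we prove the single-scale estimate behind Theorem \ref{thm3}. Points of $\R^{m}\times\R^k$ are written $(x,z)$. A function is \textit{supported over} $Q\subset\R^m$ if it vanishes outside $Q\times\R^k$.

\subsection{Summation over tubes}
Fix $\chi\in C_0^\infty((-1,1))$ such that
\[
|\widehat\chi(r)|\ge1\quad(1\le r\le2),\qquad|\widehat\chi(r)|^2\ls|r|^{m-1}\quad(r\in\R).
\]
A multiple of the $m$th derivative of a narrow nonnegative bump has these properties. For $T>0$, $\omega\in S^{m-1}$ and $b\in\omega^\perp$, define a function on $\R^{1+k}$ by
\[
V_{\omega,b}f(s,z)=\int_{\R^m}\chi(s-x\cdot\omega)\,e^{-|P_\omega x-b|^2/T}f(x,z)\,dx.
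\]
We shall use the elementary facts
\begin{gather}
\int_{\omega^\perp}e^{-|P_\omega x-b|^2/T}e^{-|P_\omega y-b|^2/T}\,db=\Big(\frac{\pi T}2\Big)^{\frac{m-1}2}e^{-|P_\omega(x-y)|^2/(2T)},\label{gauss}\\
\int_{S^{m-1}}e^{-|P_\omega v|^2}\,d\omega\ls|v|^{-(m-1)},\qquad v\in\R^m\setminus\{0\}.\label{cap}
\end{gather}

\begin{lemma}\label{lem:tubes}
Let $1\le p\le2$. Suppose that $f,g$ are supported over sets $Q,Q'$ with $\operatorname{dist}(Q,Q')\ge T$. Then
\[
\int_{S^{m-1}}\int_{\omega^\perp}\|V_{\omega,b}f\|_p\|V_{\omega,b}g\|_p\,db\,d\omega\ls T^{\frac{m-1}{p'}}\|f\|_p\|g\|_p.
\]
\end{lemma}

\begin{proof}
For $x\in Q$ and $y\in Q'$, the integral of \eqref{gauss} in $\omega$ is $O(1)$ by \eqref{cap}. This proves the case $p=1$.

For $p=2$, note that $V_{\omega,b}f(s,z)=(f(\cdot,z)*\Gamma_\omega)(b+s\omega)$, where $\Gamma_\omega(x)=\chi(x\cdot\omega)e^{-|P_\omega x|^2/T}$. By \eqref{cap},
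\[
\int|\widehat{\Gamma_\omega}(\xi)|^2\,d\omega\ls|\xi|^{m-1}T^{m-1}\int e^{-T|P_\omega\xi|^2/2}\,d\omega\ls T^{\frac{m-1}2}.
\]
Plancherel's theorem gives $\iint\|V_{\omega,b}f\|_2^2\,db\,d\omega\ls T^{(m-1)/2}\|f\|_2^2$, and the case $p=2$ follows by Cauchy--Schwarz.

The left side in the lemma is the norm of the bilinear expression $V_{\omega,b}f\otimes V_{\omega,b}g$ in the space $L^1_{\omega,b}(L^p(\R^{2+2k}))$. Bilinear complex interpolation \cite[Theorems 4.4.1 and 5.1.2]{BL} gives the remaining exponents.
\end{proof}

\subsection{A Gaussian model for the spherical kernel}
The next lemma inserts the Gaussian \eqref{gauss} into the Fourier transform of the sphere, with no error term.

\begin{lemma}\label{lem:model}
There is a dyadic number $T_0=T_0(m)\ge2$ with the following property. Let $T\ge T_0$ and $e\in S^{m-1}$. There are points $\xi_n\in\R^m$ and continuous functions $c_n^\pm$ on $[1,2]$, indexed by $n\in\Z^m$, such that $\sum_n\|c_n^\pm\|_\infty\ls1$ and
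\[
\int_{S^{m-1}}e^{-ir\omega\cdot u}\,d\omega=\sum_\pm\sum_nc_n^\pm(r)e^{i\xi_n\cdot u}\int_{\pm\omega\cdot e>0}e^{-ir\omega\cdot u}e^{-|P_\omega u|^2/(2T)}\,d\omega
\]
whenever $1\le r\le2$, $u\cdot e\ge T$ and $|u|\le4\sqrt m\,T$.
\end{lemma}

\begin{proof}
Write $u=TX$, and let $X$ range over the larger set $\mathcal X=\{X\cdot e\ge\frac12,\ |X|\le8\sqrt m\}$. Put
\[
I_T(X,r)=T^{\frac{m-1}2}e^{irT|X|}\int_{\omega\cdot e>0}e^{-irT\omega\cdot X}e^{-T|P_\omega X|^2/2}\,d\omega.
\]
The hemisphere contains a cap of fixed radius about $X/|X|$ and avoids the opposite cap. Insert a smooth cutoff supported in the first cap and equal to one near its center. On the support of the complementary part we have $|P_\omega X|\gtrsim1$. That part and all its $X$-derivatives are therefore $O(e^{-cT})$.

In the cap write $\omega=(1-|v|^2/T)^{1/2}X/|X|+T^{-1/2}v$ with $v\perp X$. The main part becomes
\[
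\int_{\R^{m-1}}\exp\Big(ir|X|T\big(1-\sqrt{1-|v|^2/T}\big)-\tfrac12|X|^2|v|^2\Big)\,a(|v|^2/T)\,dv,
\]
where $a$ is a fixed smooth function supported in $(-1,1)$ with $a(0)=1$. The quantity $T(1-\sqrt{1-|v|^2/T})$ lies in $[0,|v|^2]$ and tends to $|v|^2/2$. Hence every $X$-derivative of $I_T$ is bounded uniformly in $T\geq1$, and
\[
I_T(X,r)\longrightarrow(2\pi)^{\frac{m-1}2}\big(|X|^2-ir|X|\big)^{-\frac{m-1}2}\qquad(T\to\infty)
\]
uniformly on $\mathcal X\times[1,2]$. In particular $|I_T|\gtrsim1$ for $T\ge T_0$, if $T_0$ is large.

By stationary phase \cite[Chapter VIII]{Stein}, for $\rho\ge1$,
\[
\int_{S^{m-1}}e^{-i\rho\omega_1}\,d\omega=\rho^{-\frac{m-1}2}\big(e^{-i\rho}q(\rho)+e^{i\rho}\overline{q(\rho)}\big),\qquad|q^{(N)}(\rho)|\le C_N\rho^{-N}.
\]
Set
\[
c^+(X,r)=(r|X|)^{-\frac{m-1}2}\,\frac{q(rT|X|)}{I_T(X,r)},\qquad c^-=\overline{c^+}.
\]
The two hemisphere integrals are complex conjugates. Thus the desired identity holds with $c^\pm(u/T,r)$ in place of the sums over $n$. All $X$-derivatives of $c^\pm$ are uniformly bounded. Multiply $c^\pm$ by a smooth cutoff supported in $\mathcal X$ and equal to one on $\{X\cdot e\ge1,\ |X|\le4\sqrt m\}$. Expanding in a Fourier series in $X$ on a fixed cube completes the proof.
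\end{proof}

\subsection{The single-scale estimate}
Let $1<p<2$, and let $\nu$ be a finite measure on $[1,2)\times\R^k$ with $\mathcal L_p(\nu)\le1$. Define
\[
\B(f,g)=\iint_{S^{m-1}}\widehat f(r\omega,\zeta)\overline{\widehat g(r\omega,\zeta)}\,d\omega\,d\nu(r,\zeta).
\]
Two dyadic cubes in $\R^m$ of equal size are \textit{adjacent} if their closures meet. We write $Q\sim Q'$ if $Q,Q'$ are not adjacent but their parents are.

\begin{proposition}\label{prop:single}
Let $Q\sim Q'$ have side length $T\ge T_0$. Let $f,g$ be supported over subcubes of $Q,Q'$ with side lengths $\ell,\ell'\ge1$, respectively. Then
\[
|\B(f,g)|\ls\Big(\frac\ell T\Big)^\alpha\Big(\frac{\ell'}T\Big)^\alpha\|f\|_p\|g\|_p.
\]
\end{proposition}

\begin{proof}
There is a signed coordinate vector $e$ such that $(x-y)\cdot e\ge T$ on $Q\times Q'$. Also $|x-y|\le4\sqrt m\,T$ there. Expand $\B(f,g)$, apply Lemma \ref{lem:model} with $u=x-y$, and use \eqref{gauss}. With $f_n=e^{i\xi_n\cdot x}f$ and $g_n=e^{i\xi_n\cdot x}g$, we obtain
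\[
\B(f,g)=\Big(\frac{\pi T}2\Big)^{-\frac{m-1}2}\sum_{\pm,n}\int_{\pm\omega\cdot e>0}\int_{\omega^\perp}\int\frac{c_n^\pm(r)}{|\widehat\chi(r)|^2}\,\widehat{V_{\omega,b}f_n}\;\overline{\widehat{V_{\omega,b}g_n}}\,d\nu\,db\,d\omega.
\]
The function $V_{\omega,b}f_n$ vanishes for $s$ outside an interval of length $\sqrt m\,\ell+2$. The estimate \eqref{Ldef} is invariant under translation in $s$, so
\[
\|\widehat{V_{\omega,b}f_n}\|_{L^2(\nu)}\ls\ell^\alpha\|V_{\omega,b}f_n\|_p,
\]
and likewise for $g_n$. Cauchy--Schwarz in $\nu$ and Lemma \ref{lem:tubes} now give
\[
|\B(f,g)|\ls(\ell\ell')^\alpha\,T^{\frac{m-1}{p'}-\frac{m-1}2}\|f\|_p\|g\|_p.
\]
By \eqref{ab}, the exponent of $T$ is $-2\alpha$.
\end{proof}

\section{Summation over scales}\label{sec4}

In this section, we prove $\mathcal R_p(\nu)\ls\mathcal L_p(\nu)$. We organize the sum by following heaviest children in the dyadic tree, as in the heavy path decomposition of Sleator--Tarjan \cite{ST}.

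\subsection{Heavy and light parts}
Let $\mathcal D$ be the family of dyadic cubes in $\R^m$ with side length at least $T_0$. Given $f\in L^p$, write $f_Q=f\one_{Q\times\R^k}$. If $Q\in\mathcal D$ is not minimal, choose a child $Q^*$ for which $\|f_{Q^*}\|_p$ is largest, and put $f^Q=f_Q-f_{Q^*}$. If $Q$ is minimal, put $f^Q=f_Q$.

\begin{lemma}\label{lem:heavy}
For $1<p<2$, we have $\sum_{Q\in\mathcal D}\|f^Q\|_p^2\ls\|f\|_p^2$.
\end{lemma}

\begin{proof}
Put $\gamma=2/p-1\in(0,1)$. For a nonminimal cube $Q$ with $f_Q\neq0$, let $a=\|f_Q\|_p^p$ and $b=\|f^Q\|_p^p$. Every child $R$ of $Q$ has $\|f_R\|_p^p\le a-b$. Since $(1-t)^\gamma\le1-\gamma t$ on $[0,1]$,
\[
\sum_{R\text{ child of }Q}\|f_R\|_p^2\le a(a-b)^\gamma\le a^{1+\gamma}-\gamma a^\gamma b\le\|f_Q\|_p^2-\gamma\|f^Q\|_p^2.
\]
Sum over the nonminimal cubes of side length at most $2^N$. The sum telescopes, and gives
\[
\gamma\sum_{\operatorname{side}(Q)\le2^N}\|f^Q\|_p^2\le\sum_{\operatorname{side}(Q)=2^N}\|f_Q\|_p^2\le\|f\|_p^2.
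\]
Now let $N\to\infty$.
\end{proof}

\subsection{One dyadic range of radii}
Suppose that $\nu$ is carried by $[1,2)\times\R^k$ and $\mathcal L_p(\nu)\le1$. We must prove $\B(f,f)\ls\|f\|_p^2$. By monotone convergence and Fatou's lemma, we may assume that $\nu$ is finite and that $f$ has compact support.

The space $\R^m\times\R^m$ is partitioned by the products $Q\times Q'$ with $Q,Q'\in\mathcal D$, where either $Q\sim Q'$, or $Q,Q'$ are adjacent minimal cubes. Each cube has $O(1)$ partners. We split $\B(f,f)$ accordingly into a finite sum.

For a minimal cube, $\widehat{f_Q}(r\omega,\zeta)=\widehat{h_\omega}(r,\zeta)$, where $h_\omega(s,z)$ is the integral of $f_Q(\cdot,z)$ over the hyperplane $\{x\cdot\omega=s\}$. This function is supported in a slab of width $O(1)$, and $\|h_\omega\|_p\ls\|f_Q\|_p$ by H\"older's inequality. Thus $\B(f_Q,f_Q)\ls\|f_Q\|_p^2$. By Cauchy--Schwarz and $p<2$, the adjacent minimal cubes contribute $O(\|f\|_p^2)$.

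For the other terms, let $Q_0=Q$ and $Q_{i+1}=Q_i^*$, stopping at a minimal cube. Then $f_Q=\sum_if^{Q_i}$, and $Q_i$ has $2^{-i}$ times the side length of $Q$. Proposition \ref{prop:single} gives, for $Q\sim Q'$,
\[
|\B(f_Q,f_{Q'})|\ls a_Qa_{Q'},\qquad a_Q=\sum_i2^{-\alpha i}\|f^{Q_i}\|_p.
\]
For each $i$, the map $Q\mapsto Q_i$ is injective. Since $\alpha>0$, Cauchy--Schwarz and Lemma \ref{lem:heavy} yield
\[
\sum_{Q\sim Q'}a_Qa_{Q'}\ls\sum_Qa_Q^2\ls\sum_i2^{-\alpha i}\sum_Q\|f^{Q_i}\|_p^2\ls\|f\|_p^2.
\]

\subsection{All radii}
Let $\lambda$ be a power of two, and push $\nu$ forward by $r\mapsto r/\lambda$. Rescaling the test functions shows that $\mathcal L_p$ is multiplied by $\lambda^{1/p'-\alpha}$, and $\mathcal R_p$ by $\lambda^{m/p'-(m-1)(1-\beta)/2}$. These exponents agree. Hence the preceding case gives $\mathcal R_p(\nu_j)\ls\mathcal L_p(\nu)$ for every $j$.

Let $\Delta_j$ be smooth Littlewood--Paley operators in $x$ whose symbols equal one on $2^j\le|\xi|\le2^{j+1}$. The left side of \eqref{Rdef} is at most
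\[
\sum_j\mathcal R_p(\nu_j)^2\|\Delta_jf\|_p^2\ls\mathcal L_p(\nu)^2\Big\|\Big(\sum_j|\Delta_jf|^2\Big)^{1/2}\Big\|_p^2\ls\mathcal L_p(\nu)^2\|f\|_p^2,
\]
by Minkowski's inequality and the Littlewood--Paley inequality. This proves the upper bound in Theorem \ref{thm3}.

\section{Proof of the affine restriction estimates}\label{sec5}

In this section, we prove Theorem \ref{thm1}, Corollary \ref{cor}, and the estimates in Theorem \ref{thm2}.

\subsection{Rotating a profile}
Let $m\ge2$, $k\ge1$, $d=m+k$, and
\[
\theta=\frac{k+2}{d+1},\qquad1-\theta=\frac{m-1}{d+1}.
\]

\begin{proposition}\label{prop:rot}
Let $\tau$ be a $\sigma$-finite Borel measure on $(0,\infty)\times\R^k$, and let $D$ be a finite nonnegative Borel function. Assume the following.
\begin{enumerate}
\item[(i)] For every $j$, the projection of $\tau_j$ to $\R^k$ is at most $M$ times Lebesgue measure.
\item[(ii)] For all $\lambda>0$ and all $h$, we have $\int_{\{D>\lambda\}}|\widehat h|^2\,d\tau\le A\lambda^{-1}\|h\|_{p_{k+1}}^2$.
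\end{enumerate}
Then
\begin{equation}\label{rot}
\iint_{S^{m-1}}|\widehat f(r\omega,\zeta)|^2\,D^\theta r^{\theta-1}\,r^{m-1}\,d\omega\,d\tau\ls A^\theta M^{1-\theta}\|f\|_{p_d}^2.
\end{equation}
\end{proposition}

\begin{proof}
Take $p=p_d$. Then $\beta=1/(d+1)$, $2\alpha=(m-1)\beta=1-\theta$, and
\[
\frac1p=\frac{1-\theta}2+\frac\theta{p_{k+1}}.
\]
Fix $j$ and $\ell$, and consider functions $h$ supported in $[-\ell,\ell]\times\R^k$. By (i), Cauchy--Schwarz in $s$ and Plancherel's theorem in $z$,
\[
\int|\widehat h|^2\,d\tau_j\le M\int\sup_r|\widehat h(r,\zeta)|^2\,d\zeta\ls M\ell\|h\|_2^2.
\]
For $i\in\Z$, let $\Lambda_ih=\widehat h\,\one_{\{2^i<D\le2^{i+1}\}}\in L^2(\tau_j)$. We have
\[
\sup_i\|\Lambda_ih\|\ls(M\ell)^{1/2}\|h\|_2,\qquad\sup_i2^{i/2}\|\Lambda_ih\|\le A^{1/2}\|h\|_{p_{k+1}}.
\]
Apply real interpolation with parameters $(\theta,p)$. The two sequence spaces have different exponential weights, so their interpolation space is a weighted $\ell^p$ space \cite[Theorem 5.6.1]{BL}. Thus
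\[
\Big(\sum_i\big(2^{i\theta/2}\|\Lambda_ih\|\big)^p\Big)^{1/p}\ls A^{\theta/2}(M\ell)^{(1-\theta)/2}\|h\|_p.
\]
Since $p<2$, the left side controls $\|\widehat h\|_{L^2(D^\theta\tau_j)}$. Hence $\mathcal L_p(D^\theta\tau)^2\ls A^\theta M^{1-\theta}$, and the upper bound in Theorem \ref{thm3} gives \eqref{rot}.
\end{proof}

\subsection{Convex hypersurfaces}
\begin{proof}[Proof of Theorem \ref{thm1}]
We use induction on $d$. Since $d\ge4$, we may assume that $m=m_1\ge2$. Put $k=m_2+m_3$. The body has the form $\{|\xi|\le\psi(\zeta),\ \zeta\in\overline U\}$, where $U\subset\R^k$ is open and convex, and $\psi$ is positive and concave on $U$.

Over $\partial U$, the normal to $S$ lies in $\{0\}\times\R^k$ wherever it is unique. This part has a null Gauss image, so $K=0$ almost everywhere on it. Over $U$, near $\omega=e_1$, the hypersurface is the graph
\[
\xi_1=\big(\psi(\zeta)^2-|\xi'|^2\big)^{1/2}.
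\]
At $\xi'=0$, for almost every $\zeta$, the Hessian is block diagonal with blocks $-\psi^{-1}I_{m-1}$ and $\psi''$. The affine surface area of a graph has density $|\det(\text{Hessian})|^{1/(d+1)}$. By rotation invariance,
\begin{equation}\label{sigma}
d\sigma_S=\big(\psi^{1-m}|\det\psi''|\big)^{\frac1{d+1}}\psi^{m-1}\,d\omega\,d\zeta.
\end{equation}

Let $\tau$ be the image of Lebesgue measure on $U$ under $\zeta\mapsto(\psi(\zeta),\zeta)$, and let $D=|\det\psi''|^{1/(k+2)}$. Hypothesis (i) of Proposition \ref{prop:rot} holds with $M=1$. The measure in \eqref{rot} is exactly \eqref{sigma}. It remains to verify (ii) with $A\ls1$.

If $k=2$, which is always the case for $d=4$, then (ii) is Proposition \ref{prop:L4}. If $k\ge3$, consider the section
\[
\{(s,\zeta)\in\R\times\overline U:|s|\le\psi(\zeta)\}.
\]
It is a triradial convex body in $\R^{k+1}$, with splitting $(1,m_2,m_3)$, and $4\le k+1<d$. Its affine surface area dominates $D\tau$. The induction hypothesis and Chebyshev's inequality give (ii).
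\end{proof}

To obtain Corollary \ref{cor}, exhaust $\Omega$ by invariant convex bodies $\Omega'$. Apply Theorem \ref{thm1} to the bodies $\{(\xi,s):\xi\in\Omega',\ \phi(\xi)\le s\le1+\max_{\Omega'}\phi\}$, and use monotone convergence and duality.

\subsection{Smooth hypersurfaces}
Here the constants may depend on $S$ and $\eps$. Li \cite[Theorem 1.2]{Li} proved that, for every smooth $\phi$ on $[-1,1]^2$ and every $\eps>0$,
\[
\int_{[-1,1]^2}|\widehat h(\zeta,\phi(\zeta))|^2|\det\phi''(\zeta)|^{\frac14+\eps}\,d\zeta\le C_{\phi,\eps}\|h\|_{L^{4/3}(\R^3)}^2.
\]
A finite covering by graphs gives \eqref{damped} for $d=3$. We proceed by induction, again with $m=m_1\ge2$ and $k=m_2+m_3$.

Let $S_0=S\cap(\R e_1\times\R^k)$. By $O(m)$-invariance, the normal to $S$ at a point of $S_0$ lies in $\R e_1\times\R^k$. The intersection is therefore transversal, and $S_0$ is a smooth compact triradial hypersurface in $\R^{1+k}$. Let $K_0$ be its curvature and $n_1$ the first component of its unit normal. On $\Sigma=S_0\cap\{r>0\}$ put $\kappa=|n_1|/r$. Up to sign, this is the principal curvature of $S$ in the $m-1$ directions of rotation. In particular $\kappa$ is bounded, and
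\[
|K|=|K_0|\kappa^{m-1},\qquad dS=r^{m-1}\,d\omega\,d\Sigma.
\]

We apply Proposition \ref{prop:rot} with
\[
d\tau=\kappa^\eps|n_1|\,d\Sigma,\qquad D=\frac{|K_0|^{\frac1{k+2}+\eps}}{\kappa^\eps|n_1|},
\]
where $D=0$ if $n_1=0$. Hypothesis (ii) follows from the induction hypothesis. By the area formula, (i) follows from the bound
\begin{equation}\label{count}
\sum_{r\in[2^j,2^{j+1}):\ (r,\zeta)\in\Sigma}\kappa(r,\zeta)^\eps\ls1,
\end{equation}
uniformly in $j$ and $\zeta$.

To prove \eqref{count}, choose $F\in C_0^\infty(\R^{1+k})$ with $F=0$ and $|\nabla F|=1$ on $S_0$. Fix an integer $N>1+1/\eps$. Only $2^j\ls1$ occurs. Suppose that a subinterval of $[2^j,2^{j+1})$ of length $\delta2^j$ contains $N$ zeros of $F(\cdot,\zeta)$. Rolle's theorem gives $|\partial_rF|\ls(\delta2^j)^{N-1}$ on this interval. Hence $\kappa\ls\delta^{N-1}$ at its points on $\Sigma$. It follows that, for each $i\ge0$, at most $O(2^{i/(N-1)})$ terms in \eqref{count} have $\kappa\ge2^{-i}$. Summing over $i$ proves \eqref{count}.

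The density of the measure in \eqref{rot} with respect to $dS$ is
\[
|K_0|^{\frac1{d+1}+\theta\eps}\,\kappa^{\frac{m-1}{d+1}+(1-\theta)\eps}\gtrsim|K|^{\frac1{d+1}+\eps},
\]
because $K_0$ and $\kappa$ are bounded. This proves \eqref{damped}.

Finally, let $\sigma^{(i)}$ be the restriction of $\sigma_S$ to the set where $|K|\approx2^{-i}$. For every $\eps>0$,
\[
\|\widehat f\|_{L^2(\sigma^{(i)})}^2\ls2^{i\eps}\|f\|_{p_d}^2,\qquad\|\widehat f\|_{L^2(\sigma^{(i)})}^2\ls2^{-\frac i{d+1}}\|f\|_1^2.
\]
Given $p<p_d$, interpolate, take $\eps$ small, and sum the resulting geometric series. This gives the second estimate in Theorem \ref{thm2}.

\section{Proof of the sharpness}\label{sec6}

In this section, we complete the proofs of Theorems \ref{thm3} and \ref{thm2}.

\subsection{Necessity of the slab estimate}
By scaling and monotone convergence, it suffices to prove $\mathcal L_p(\nu)\ls1$ for a finite measure $\nu$ on $[1,2)\times\R^k$ with $\mathcal R_p(\nu)\le1$. Fix $\ell\ge1$ and $Z>0$. Let $L$ be the best constant in $\|\widehat h\|_{L^2(\nu)}\le L\|h\|_p$ for $h$ supported in $[-\ell,\ell]\times\{|z|\le Z\}$. It is finite by H\"older's inequality.

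For such an $h$, let $f(x,z)=h(x_1,z)e^{-|x'|^2/\ell}$. Then $\|f\|_p\approx\ell^{(m-1)/(2p)}\|h\|_p$, and
\[
\widehat f(r\omega,\zeta)=(\pi\ell)^{\frac{m-1}2}e^{-\ell r^2|\omega'|^2/4}\,\widehat h(r\omega_1,\zeta).
\]
The cap $\{1-\omega_1\le1/(10\ell)\}$ has measure comparable to $\ell^{-(m-1)/2}$, and the exponential factor is bounded below on it. By \eqref{Rdef}, some $\omega$ in this cap satisfies
\[
\|\widehat h(r\omega_1,\zeta)\|_{L^2(\nu)}\ls\ell^{(m-1)(\frac1{2p}-\frac14)}\|h\|_p=\ell^\alpha\|h\|_p.
\]
On the other hand,
\[
\widehat h(r\omega_1,\zeta)-\widehat h(r,\zeta)=\sum_{n\ge1}\frac{(ir(1-\omega_1))^n}{n!}\,\widehat{s^nh}(r,\zeta).
\]
The $L^2(\nu)$ norm of this sum is at most $(e^{1/5}-1)L\|h\|_p\le\frac12L\|h\|_p$. Therefore $L\le C\ell^\alpha+\frac12L$, with $C$ independent of $Z$. Letting $Z\to\infty$ proves \eqref{Ldef} and completes the proof of Theorem \ref{thm3}.

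\subsection{Failure of the endpoint without convexity}
We adapt Sj\"olin's oscillating curve \cite{Sj}; similar examples appear in \cite{CZ,Li}. Testing \eqref{AST} on Knapp examples gives
\begin{equation}\label{knapp}
\sigma_S(R)\ls|R|^{\frac{d-1}{d+1}}
\end{equation}
for every rectangular box $R$. Let $S\subset\R^{d-1}\times\R$ be a smooth compact hypersurface of revolution which, for small $\zeta>0$, is given by
\[
|\xi|=\psi(\zeta)=1+e^{-1/\zeta}\sin(\zeta^{-2}).
\]
We have $\psi''(\zeta)=-4\zeta^{-6}e^{-1/\zeta}\big(\sin(\zeta^{-2})+O(\zeta)\big)$. For small $t>0$, put $a=e^{-1/t}$ and $I=[t,t+t^2]$. Then $|\psi-1|\ls a$ on $I$, while $|\psi''|\gtrsim at^{-6}$ on a fixed proportion of $I$.

The part of $S$ with $\zeta\in I$ and $|\omega-e_1|\le a^{1/2}$ lies in a box $R$ of volume comparable to $a^{d/2}t^2$. The computation \eqref{sigma}, which does not use concavity for a smooth profile, gives
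\[
\sigma_S(R)\gtrsim(at^{-6})^{\frac1{d+1}}a^{\frac{d-2}2}t^2\approx t^{-\frac2{d+1}}|R|^{\frac{d-1}{d+1}}.
\]
This contradicts \eqref{knapp} as $t\to0$, and completes the proof of Theorem \ref{thm2}.

\end{document}
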